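\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmO}{\mathrm O}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfL}{\mathsf\Lambda}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Spherical nilpotent orbits by linear algebra]{Normality and regular functions of spherical nilpotent orbits by linear algebra: classical non-Hermitian cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bravi, Chiriv\`\i\ and Gandini determined which closures of spherical nilpotent $K$-orbits in a classical symmetric pair of non-Hermitian type are normal, and computed the weight semigroups of their normalizations. We give a short proof of both results. Every such closure is either swept out by a linear subspace fixed by the unipotent radical of a parabolic subgroup, or obtained from a variety of that kind by deleting one column of a matrix.
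\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the decomposition attached to a complex symmetric pair, and let $K$ be a connected group with Lie algebra $\mathfrak k$ acting on $\mathfrak p$. A nilpotent orbit $\calO=Ke\subset\mathfrak p$ is called spherical if a Borel subgroup of $K$ has a dense orbit in it. These orbits were classified by King \cite{Ki04}, up to one family added in \cite[Appendix~A]{BCG}.

For the classical pairs of non-Hermitian type, Bravi, Chiriv\`\i\ and Gandini \cite[Theorem~3.1]{BCG} showed that $\overline\calO$ is normal apart from one series of orthogonal cases. They also described the coordinate ring of the normalization $\widetilde\calO$ as a $K$-module. Their proof attaches a wonderful variety to each orbit, finds its Luna spherical system, and studies the multiplication of sections of line bundles on it, family by family.

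Here we prove both results (Theorem~\ref{thm:main}) from two observations. For all families but one, $\overline\calO=KE$, where $E$ is a linear subspace stable under a parabolic subgroup whose unipotent radical acts trivially on it. Then $\overline\calO$ is normal, and its weights are those of the polynomial ring $\C[E]$. The remaining family consists of orbits of $\SO(m)\times\SO(n)$ in $m\times n$ matrices whose rows have a Gram matrix of rank one. By adding one column we can make the rows span an isotropic subspace of $\C^{n+1}$, and the enlarged matrices form a variety $Y$ of the first kind. The new column is determined up to sign. If the change of sign preserves $Y$, then $\overline\calO$ is the quotient, hence normal. It fails to preserve $Y$ exactly when it exchanges two families of maximal isotropic subspaces, and this gives the non-normal cases. The weights then come from the branching rule from $\SO(n+1)$ to $\SO(n)$.

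From \cite{BCG} we use only the list of the orbits. Their results on spherical systems and on the multiplication of sections are not needed, and we do not reprove them.

Both tools have a history. The varieties $KE$ are the collapsings of Kempf \cite{Ke}. Lemma~\ref{lem:collapse} is known, see \cite{Lo1} for much more general statements, and we include its short proof. King \cite[Proposition~2.1]{Ki07}, following Hesselink and Panyushev, applied it to the orbits of $\mathfrak p$-height two, using the parabolic subgroup of a normal triple. A different choice of parabolic subgroup lets us treat also the symplectic orbits of $\mathfrak p$-height three. The weights in Lemma~\ref{lem:symp} go back to Howe and Umeda \cite{HU}.

The projection of Section~\ref{s:proj} is the analogue for symmetric pairs of the shared orbits of $\mathfrak{so}(n)\subset\mathfrak{so}(n+1)$. These were studied by Brylinski and Kostant \cite{BK}, by Fu, Juteau, Levy and Sommers \cite[Section~2]{FJLS}, and by Panyushev \cite{Pa}. The last two papers contain the same alternative between a quotient and a normalization, for adjoint orbits. Other realizations of orbit closures as quotients appear in \cite{KP} and \cite{NOZ}, and several of the semigroups were computed in \cite{NOZ} and \cite{Bi}. The normality statement could also be deduced by combining \cite{Lo1} with L\H{o}rincz's study of orthogonal and symplectic determinantal varieties \cite{Lo2}. That route passes through the generic perfection theorem, the Cohen--Macaulay property of determinantal rings and Serre's criterion, none of which is used here.

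In Section~1 we treat collapsings, and in Section~2 the projection. In Section~3 we deduce normality and the semigroups. Appendix~\ref{A} lists the orbits and Appendix~\ref{B} the generators of the semigroups.

\subsection*{Notation}

Let $U$ and $U'$ be complex vector spaces of dimensions $m$ and $n$, with non-degenerate bilinear forms $(\,,\,)$, both symmetric or both skew-symmetric. We fix a basis $u_{\pm1},\ldots,u_{\pm\lfloor m/2\rfloor}$ of $U$, completed by $u_0$ if $m$ is odd, with $(u_i,u_j)=\delta_{i,-j}$ for $i\geq0$. We fix a similar basis $u'_j$ of $U'$. Set
\[A_i=\langle u_1,\ldots,u_i\rangle,\qquad A'_i=\langle u'_1,\ldots,u'_i\rangle .\]
Let $T\subset K$ be the diagonal torus, $B$ the Borel subgroup stabilizing these isotropic flags, and $B^-$ its opposite. The weights of $u_i$ and $u'_i$ are $\varepsilon_i$ and $\varepsilon'_i$, and
\[\eta_i=\varepsilon_1+\ldots+\varepsilon_i,\qquad \eta'_i=\varepsilon'_1+\ldots+\varepsilon'_i,\qquad\eta'_0=0.\]
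We write $(\lambda;\mu)$ for $\sum\lambda_i\varepsilon_i+\sum\mu_i\varepsilon'_i$. The \emph{rows} of a tensor $\sum u_i\otimes x_i$ are the vectors $x_i$.

The simple module of highest weight $\lambda$ is $V(\lambda)$, and $\sfS_\lambda$ is the Schur functor. For an irreducible affine $K$-variety $Z$, the weight semigroup $\Gamma(Z)$ is the set of the $\lambda$ such that $V(\lambda)^*$ occurs in $\C[Z]$. Equivalently, $-\lambda$ is the weight of a $B^-$-eigenvector in $\C[Z]$, and we then say that this eigenvector has \emph{type} $\lambda$. To obtain the highest weights of $\C[Z]$ itself, change the sign of the last $\varepsilon$ in each factor of $K$ of the form $\SO(4l+2)$.

\section{Collapsings}

In this section we reduce the study of a variety $KE$ to that of $E$, and we describe $\C[E]$ for the spaces $E$ that will occur.

\subsection{Reduction to a Levi subgroup}

\begin{lemma}\label{lem:collapse}
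Let $K$ be a connected reductive group and $Q=L\,Q^{\mathrm u}$ a parabolic subgroup, with $B\subset Q$ and $T\subset L$. Let $M$ be a finite-dimensional $K$-module and $E\subset M$ an $L$-submodule on which $Q^{\mathrm u}$ acts trivially. Then $X=KE$ is closed, irreducible and normal. The multiplicity of $V(\lambda)^*$ in $\C[X]$ equals that of the dual of the simple $L$-module of highest weight $\lambda$ in $\C[E]$.
\end{lemma}

\begin{proof}
The set $X$ is irreducible, and it is closed because $E$ is $Q$-stable and $K/Q$ is complete. Let $R$ be the unipotent radical of the parabolic subgroup opposite to $Q$, with Lie algebra $\mathfrak r$, and let $N=R\,(N\cap L)$ be the unipotent radical of $B^-$.

Since $RQ$ is dense in $K$, the set $RE$ is dense in $X$. Hence the restriction $\C[X]^R\to\C[E]$ is injective. By highest weight theory $M=M^{Q^{\mathrm u}}\oplus\mathfrak rM$, so there is a linear projection $p\colon M\to E$ which vanishes on $\mathfrak rM$. It is $R$-invariant, so every $f\in\C[E]$ has the $R$-invariant extension $f\circ p$. Thus the restriction is an isomorphism of $L$-algebras, and we get a $T$-equivariant isomorphism
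\begin{equation}\label{eq:restr}
\C[X]^N\simeq\C[E]^{N\cap L}.
\end{equation}
This proves the claim on multiplicities.

Normality follows from \eqref{eq:restr} by a standard argument, due to Luna and Vust. Let $\widetilde X$ be the normalization. The conductor of $\C[\widetilde X]$ in $\C[X]$ is a non-zero $K$-module, so it contains an $N$-invariant $c\neq0$. Let $f\in\C[\widetilde X]^N$. Then $cf^j\in\C[X]^N$ for all $j\geq0$. The rational function $g=(cf)|_E/c|_E$ therefore has the property that $c|_E\,g^j$ is a polynomial for all $j$. By unique factorization $g$ is a polynomial, and \eqref{eq:restr} gives $f\in\C[X]^N$. As the $K$-module $\C[\widetilde X]$ is generated by its $N$-invariants, $\C[\widetilde X]=\C[X]$.
\end{proof}

\subsection{Multiplicity-free spaces}

For vector spaces $A$ and $A'$ we have the classical decompositions \cite[Sections~5.6 and~5.7]{GW}
\begin{gather}
\C[A\otimes A']=\bigoplus_\lambda(\sfS_\lambda A\otimes\sfS_\lambda A')^*,\label{eq:cauchy}\\
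\C[\sfS^2A]=\bigoplus_{\lambda\text{ with even rows}}(\sfS_\lambda A)^*,\qquad
\C[\sfL^2A]=\bigoplus_{\lambda\text{ with even columns}}(\sfS_\lambda A)^*,\label{eq:cauchy2}
\end{gather}
where $\lambda$ runs over partitions.

Now let $U'$ be symplectic of dimension $n=2q$, and suppose that $k=2$, or $k=3$ and $q\geq2$, or $k=4$ and $q=2$. Then $\C[A_k\otimes U']$ is a multiplicity-free module for $\GL(A_k)\times\Sp(U')$, by Kac \cite{Ka}.

\begin{lemma}\label{lem:symp}
In these cases the weight semigroup $\Gamma$ of $A_k\otimes U'$ is generated by
\[\eta_i+\eta'_j\qquad(1\leq i\leq k,\quad 0\leq j\leq\min\{i,n-i\},\quad i\equiv j\bmod2),\]
together with $\eta_1+\eta_3+\eta'_2$ if $k\geq3$.
\end{lemma}

\begin{proof}
By \eqref{eq:cauchy}, $(\lambda;\mu)\in\Gamma$ if and only if $\lambda$ has at most $k$ parts and $V(\mu)$ occurs in $\sfS_\lambda U'$. For $q=1$ this module is simple of highest weight $(\lambda_1-\lambda_2)\eta'_1$, and the claim follows. For $q\geq2$ the case $k=2$ is obtained from the case $k=3$ by imposing $\lambda_3=0$. So assume $k\geq3$.

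The weights $\eta_i+\eta'_j$ lie in $\Gamma$, because $\sfL^iU'$ is the sum of the corresponding modules $V(\eta'_j)$. Let $[ij]$ be the minor of the rows $x_i,x_j$ in the coordinates along $u'_1,u'_2$. Then $(x_1,x_2)[13]-(x_1,x_3)[12]$ is a $B^-$-eigenvector of type $\eta_1+\eta_3+\eta'_2$. It does not vanish at $(x_1,x_2,x_3)=(u'_1,u'_{-1},u'_2)$.

None of the listed weights is a sum of two non-zero elements of $\Gamma$. Indeed, a non-zero element has $\lambda\neq0$, and $\eta_i$ is not a sum of two non-zero partitions. A decomposition of the last weight would have $\eta_1+\eta'_1$ as one summand, and the other summand would not be dominant.

The irreducible factors of a $B^-$-eigenvector are eigenvectors, so $\Gamma$ is generated by the types of the irreducible eigenvectors. These types include the listed weights. They are linearly independent, by multiplicity one and unique factorization. Moreover $\mu$ has at most $\min\{k,q\}$ parts: for $k\leq q$, Littlewood's restriction rule \cite[Section~25.3]{FH} gives $\mu\subset\lambda$. Hence there are at most $k+\min\{k,q\}$ such types. This number is $5$ for $(k,q)=(3,2)$ and $6$ otherwise, which is exactly the number of listed weights.
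\end{proof}

\section{A finite projection}\label{s:proj}

This section deals with Case~8 of Appendix~\ref{A}. Thus $K=\SO(U)\times\SO(U')$ with $m,n\geq3$, the integer $k\geq1$ satisfies $2k\leq m$ and $2k-1\leq n$, and $X$ is the closure of the orbit of
\[e=\sum_{i<k}u_i\otimes u'_i+u_k\otimes v,\qquad
v=\begin{cases}u'_0&\text{if }n=2k-1,\\ u'_k+\frac12u'_{-k}&\text{if }n\geq2k.\end{cases}\]
Notice that $(v,v)=1$.

Form the orthogonal sum $W=U'\oplus\C w$ with $(w,w)=-1$. The subspace $P=A'_{k-1}\oplus\C(v+w)$ is isotropic of dimension $k$. Set
\[Y=\big(\SO(U)\times\SO(W)\big)(A_k\otimes P)\subset U\otimes W .\]
Apply Lemma~\ref{lem:collapse} to the stabilizer of $A_k$ and $P$, and use \eqref{eq:cauchy}. We find that $Y$ is closed, irreducible and normal, and that
\begin{equation}\label{eq:Y}
\C[Y]=\bigoplus_{\lambda\text{ with at most $k$ parts}}V_{\SO(U)}(\lambda)^*\otimes V_{\SO(W)}(\lambda)^*.
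\end{equation}

Write the rows of $y\in U\otimes W$ as $x_i+t_iw$, with $x_i\in U'$ and $t_i\in\C$. Let $\pi\colon Y\to U\otimes U'$ be the map which forgets $t=(t_i)$. Let $\sigma\in\rmO(W)$ be the reflection along $w$, which changes $t$ to $-t$.

We use a consequence of Witt's theorem. If $2k<\dim W$, the isotropic $k$-dimensional subspaces of $W$ form one $\SO(W)$-orbit. If $2k=\dim W$ they form two orbits, which are exchanged by every isometry of determinant $-1$.

\begin{proposition}\label{prop:proj}
The map $\pi$ is finite, with image $X$.
\begin{enumerate}
\item If $n\geq2k$, then $\sigma Y=Y$ and $\C[X]=\C[Y]^\sigma$. In particular $X$ is normal.
\item If $n=2k-1$, then $\pi$ is the normalization of $X$, and it is not injective. In particular $X$ is not normal.
\end{enumerate}
\end{proposition}

\begin{proof}
The rows of an element of $Y$ span an isotropic subspace, so on $Y$ we have
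\begin{equation}\label{eq:tt}
t_it_j=(x_i,x_j)\qquad\text{for all }i,j.
\end{equation}
Therefore $\pi$ is finite, and the fibre through $y$ is contained in $\{y,\sigma y\}$.

Let $Y^\circ\subset Y$ be the open set of the tensors of rank $k$ with $t\neq0$. It contains $e+u_k\otimes w$, and we claim that it is a single $K$-orbit. The rows of $y\in Y^\circ$ span an $\SO(W)$-conjugate $P_1$ of $P$ which is not contained in $U'$. Thus $P_1=(P_1\cap U')\oplus\C(v_1+w)$, where $v_1\in U'$ is orthogonal to the isotropic subspace $P_1\cap U'$ and $(v_1,v_1)=1$. By Witt's theorem there is $g\in\rmO(U')$ with $gA'_{k-1}=P_1\cap U'$ and $gv=v_1$, so that $gP=P_1$. If $n=2k-1$, then $\det g=1$, because $P$ and $P_1$ are $\SO(W)$-conjugate. If $n\geq2k$, the reflection along $u'_k-\frac12u'_{-k}$ fixes $P$, so we may again assume $\det g=1$. Acting with $g^{-1}$ and with $\SO(U)$, we can therefore move $y$ into $A_k\otimes P$. Finally, $\GL(A_k)\subset\SO(U)$ is transitive on the tensors of rank $k$ in $A_k\otimes P$. This proves the claim. As $\pi$ is closed and $\pi(Y^\circ)=Ke$, we get $\pi(Y)=X$.

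(1) Here $\sigma P$ is $\SO(W)$-conjugate to $P$, so $\sigma Y=Y$. The algebra $\C[Y]^\sigma$ is generated by the coordinates of the $x_i$ and the products $t_it_j$. By \eqref{eq:tt} it equals $\C[X]$. The invariants of a finite group in a normal domain form a normal domain.

(2) Here $\sigma$ exchanges the two families of maximal isotropic subspaces of $W$. So $\sigma y\notin Y$ for $y\in Y^\circ$, and $\pi$ is injective on $Y^\circ$, hence birational. Since $Y$ is normal, $\pi$ is the normalization. On the other hand, $\SO(W)$ is transitive on the isotropic lines, because $\dim W\geq4$. Hence the two points $u_1\otimes(v\pm w)$ lie in $Y$, and they have the same image.
\end{proof}

\section{Normality and semigroups}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\calO\subset\mathfrak p$ be a non-zero spherical nilpotent $K$-orbit, for a classical symmetric pair $(\mathfrak g,\mathfrak k)$ of non-Hermitian type.
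\begin{enumerate}
\item The variety $\overline\calO$ fails to be normal exactly when $(\mathfrak g,\mathfrak k)=(\mathfrak{so}(m+n),\mathfrak{so}(m)+\mathfrak{so}(n))$ and the signed partition of $\calO$ is
\[(+3,+2^{n-1},+1^{m-n-1})\quad\text{with $n>1$ odd},\]
or
\[(-3,+2^{m-1},-1^{n-m-1})\quad\text{with $m>1$ odd}.\]
In these cases the normalization $\widetilde\calO\to\overline\calO$ is not bijective.
\item The $K$-module $\C[\widetilde\calO]$ is multiplicity free, and $\Gamma(\widetilde\calO)$ is generated by the weights given in Appendix~\ref{B}.
\end{enumerate}
\end{theorem}

By the symmetries recalled in Appendix~\ref{A}, it is enough to consider the eight cases listed there. In Cases 1--7 the list gives a subspace $E$ containing $e$. Let $Q$ be the stabilizer in $K$ of the one or two isotropic subspaces which appear in the definition of $E$. Then $Q^{\mathrm u}$ acts trivially on $E$. We will check that $Le$ is dense in $E$. It then follows from Lemma~\ref{lem:collapse} that $\overline\calO=KE$ is normal, with the same weights and multiplicities as $E$.

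\subsection{Determinantal cases}

In Cases 1, 2, 3 and 7, the group $L$ acts on $E$ through the full general linear groups of the isotropic subspaces. The space $E$ consists of skew-symmetric matrices, symmetric matrices, square matrices or scalars, and $e$ has maximal rank. So $Le$ is dense, and the weights are given by \eqref{eq:cauchy} and \eqref{eq:cauchy2}.

\subsection{Symplectic cases}

In Cases 4, 5 and 6 we have $E=A_k\otimes U'$ with $k=2,3,4$ respectively, and $L$ acts through $\GL(A_k)\times\Sp(U')$. Consider the open subset of $E$ where the $k$ rows are linearly independent and their skew-symmetric Gram matrix has the largest possible rank, $2\lfloor k/2\rfloor$. It contains $e$. It is a single orbit, since $\GL(A_k)$ brings the Gram matrix to that of $e$, and then Witt's theorem applies. The weights are given by Lemma~\ref{lem:symp}.

\subsection{Orthogonal cases}

We are left with Case~8, for which we keep the notation of Section~\ref{s:proj}. By Proposition~\ref{prop:proj}, $X$ is not normal if and only if $n=2k-1$. In that case the signed partition is $(+3,+2^{n-1},+1^{m-n-1})$, with $n\geq3$ odd. This completes the proof of (1).

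For (2), recall the branching rule \cite[Section~8.1]{GW} for a partition $\lambda$ with at most $k$ parts. The restriction of $V_{\SO(W)}(\lambda)$ to $\SO(U')$ is multiplicity free, and its highest weights are the $\mu=\sum_{i\leq k}\mu_i\varepsilon'_i$, with $\mu_i\in\mathbb Z$, such that
\begin{equation}\label{eq:inter}
\lambda_1\geq\mu_1\geq\lambda_2\geq\ldots\geq\mu_{k-1}\geq\lambda_k\geq|\mu_k|.
\end{equation}
Here one also requires $\mu_k\geq0$ if $n>2k$, and $\mu_k=0$ if $n=2k-1$. By \eqref{eq:Y}, $\C[Y]$ is then a multiplicity-free $K$-module, and $\Gamma(Y)$ is the set of these pairs $(\lambda;\mu)$. Set
\begin{equation}\label{eq:ab}
a_i=\eta_i+\eta'_i,\qquad b_i=\eta_i+\eta'_{i-1},\qquad a_k^-=\eta_k+\eta'_{k-1}-\varepsilon'_k .
\end{equation}
With $\lambda_{k+1}=0$, and with $a_k^-$ in place of $a_k$ when $\mu_k<0$, we have
\[(\lambda;\mu)=\sum_{i=1}^k(\lambda_i-|\mu_i|)\,b_i+\sum_{i=1}^k(|\mu_i|-\lambda_{i+1})\,a_i .\]
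By \eqref{eq:inter}, $\Gamma(Y)$ is therefore generated by the $a_i$ and the $b_i$ with $1\leq i\leq k$, where $a_k$ is omitted if $n=2k-1$, and $a_k^-$ is added if $n=2k$. If $n=2k-1$ we are done, since $Y$ is the normalization.

Suppose $n\geq2k$, so that $\C[X]=\C[Y]^\sigma$. Regard $y\in Y$ as a matrix whose columns are indexed by the $u'_j$ and $w$. Consider the minors on the rows $1,\ldots,i$ and on the columns
\[(u'_1,\ldots,u'_i),\qquad(u'_1,\ldots,u'_{i-1},w),\qquad(u'_1,\ldots,u'_{k-1},u'_{-k}),\]
the last one only for $i=k$ and $n=2k$. They are $B^-$-eigenvectors of types $a_i$, $b_i$ and $a_k^-$ respectively.

None of these minors vanishes on $Y$. Indeed, take as first $i$ rows the vectors which index the chosen columns, with $w$ replaced by $v+w$, and let the other rows be zero. These rows span an isotropic subspace of dimension at most $k<\frac12\dim W$. So the resulting point lies in $Y$, and there the minor equals $1$.

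By multiplicity one, every $B^-$-eigenvector in $\C[Y]$ is thus proportional to a monomial in these minors. The involution $\sigma$ changes the sign of the minors of types $b_i$ and fixes the others. Hence $\Gamma(X)$ is generated by the $a_i$ and the sums $b_i+b_j$, together with $a_k^-$ if $n=2k$. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{List of the orbits}\label{A}

As in \cite{BCG}, the classical symmetric pairs of non-Hermitian type are those of the four families below. We recall the non-zero spherical nilpotent orbits from \cite{Ki04} and \cite[Appendix~A]{BCG}, giving for each the signed partition and a representative $e$. The parameters $r,k\geq1$ take all values for which the exponents are non-negative.

The list is complete up to two symmetries. The first exchanges $U$ with $U'$, and accordingly the signs in the partition and the weights $\varepsilon_i$ and $\varepsilon'_i$. The second is the reflection which exchanges $u_{m/2}$ with $u_{-m/2}$ when $U$ is orthogonal of even dimension, or the similar reflection of $U'$. It exchanges the orbits labelled I and II in \cite{BCG}. It preserves normality, and changes the sign of $\varepsilon_{m/2}$ (respectively $\varepsilon'_{n/2}$) in the weights.

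\subsection*{$\mathfrak{sl}(m)/\mathfrak{sp}(m)$} Here $m\geq4$ is even, $K=\Sp(U)$, and $\mathfrak p\subset\sfL^2U$ is the kernel of the form.
\begin{itemize}
\item[\bf1.] $(2^r,1^{m/2-2r})$: $\ e=\sum_{i=1}^ru_{2i-1}\wedge u_{2i}$, $\ E=\sfL^2A_{2r}$.
\end{itemize}

\subsection*{$\mathfrak{sl}(m)/\mathfrak{so}(m)$} Here $m\geq3$, $K=\SO(U)$, and $\mathfrak p\subset\sfS^2U$ is the kernel of the form.
\begin{itemize}
\item[\bf2.] $(2^r,1^{m-2r})$: $\ e=\sum_{i=1}^ru_i^2$, $\ E=\sfS^2A_r$.
\end{itemize}

\subsection*{$\mathfrak{sp}(m+n)/\mathfrak{sp}(m)+\mathfrak{sp}(n)$} Here $m,n\geq2$ are even, $K=\Sp(U)\times\Sp(U')$, and $\mathfrak p=U\otimes U'$. Set $e_0=u_1\otimes u'_1+u_2\otimes u'_{-1}$.
\begin{itemize}
\item[\bf3.] $(+2^{2r},+1^{m-2r},-1^{n-2r})$: $\ e=\sum_{i=1}^ru_i\otimes u'_i$, $\ E=A_r\otimes A'_r$.
\item[\bf4.] $(+3^2,+1^{m-4},-1^{n-2})$: $\ e=e_0$, $\ E=A_2\otimes U'$.
\item[\bf5.] $(+3^2,+2^2,+1^{m-6},-1^{n-4})$: $\ e=e_0+u_3\otimes u'_2$, $\ E=A_3\otimes U'$.
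\item[\bf6.] $(+3^4,+1^{m-8})$, $n=4$: $\ e=e_0+u_3\otimes u'_2+u_4\otimes u'_{-2}$, $\ E=A_4\otimes U'$.
\end{itemize}

\subsection*{$\mathfrak{so}(m+n)/\mathfrak{so}(m)+\mathfrak{so}(n)$} Here $m\geq3$, $n=1$ or $n\geq3$, $K=\SO(U)\times\SO(U')$, and $\mathfrak p=U\otimes U'$.
\begin{itemize}
\item[\bf3.] $(+2^{2r},+1^{m-2r},-1^{n-2r})$: $\ e$ and $E$ as in Case~3 above.
\item[\bf7.] $(+3,+1^{m-2})$, $n=1$: $\ e=u_1\otimes u'_0$, $\ E=A_1\otimes U'$.
\item[\bf8.] $(+3,+2^{2k-2},+1^{m-2k},-1^{n-2k+1})$, $n\geq3$: $\ e$ as in Section~\ref{s:proj}.
\end{itemize}

\section{Table of the semigroups}\label{B}

The weights $a_i$, $b_i$, $a_k^-$ are defined in \eqref{eq:ab}. In terms of fundamental weights $\eta_i=\omega_i$, except that $\eta_l=2\omega_l$ in types $\mathsf B_l$ and $\mathsf D_l$, and $\eta_{l-1}=\omega_{l-1}+\omega_l$ in type $\mathsf D_l$.

\[
\renewcommand{\arraystretch}{1.25}
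\begin{array}{l|c|l}
\text{Case}&\text{normal}&\text{generators of }\Gamma(\widetilde\calO)\\ \hline
1&\text{yes}&\eta_2,\ \eta_4,\ \ldots,\ \eta_{2r}\\
2&\text{yes}&2\eta_1,\ \ldots,\ 2\eta_r\\
3&\text{yes}&a_1,\ \ldots,\ a_r\\
4&\text{yes}&a_1,\ \eta_2,\ \text{and }a_2\text{ if }n\geq4\\
5&\text{yes}&a_1,\ a_2,\ \eta_2,\ \eta_3+\eta'_1,\ \eta_1+\eta_3+\eta'_2,\ \text{and }a_3\text{ if }n\geq6\\
6&\text{yes}&a_1,\ a_2,\ \eta_2,\ \eta_3+\eta'_1,\ \eta_1+\eta_3+\eta'_2,\ \eta_4\\
7&\text{yes}&\eta_1\\
8,\ n>2k&\text{yes}&a_i,\ b_i+b_j\quad(1\leq i,j\leq k)\\
8,\ n=2k&\text{yes}&a_i,\ b_i+b_j\quad(1\leq i,j\leq k),\quad a_k^-\\
8,\ n=2k-1&\text{no}&a_1,\ \ldots,\ a_{k-1},\ b_1,\ \ldots,\ b_k
\end{array}
\]

\end{document}
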